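\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\colo}{{\sf ColoEDR}\xspace}
\newcommand{\exact}{{\sf ExactEDR}\xspace}

\begin{document}
\title{Multi-Tenant Data Center Demand Response\\ Without Welfare Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A colocation data center can meet an emergency demand response (EDR) target $\delta$ by running diesel generators at unit cost $\alpha$ or by paying its $N$ tenants to shed load. The mechanism \colo of Chen, Ren, Ren and Wierman collects one number from each tenant, pays a uniform price, and never costs the operator more than diesel alone. Under two side conditions, its welfare loss with price-anticipating tenants is at most $\alpha\delta/N$. In this paper, we remove the loss altogether. We give a continuous mechanism with the same three features whose equilibrium allocations are exactly the social optima, for every $N$ and all convex increasing costs. The construction also yields a scalar-bid, uniform-price mechanism for selling a divisible resource with price of anarchy exactly $1$, a value that the best earlier mechanisms of this kind only approach. In addition, we determine the worst-case loss of \colo itself for every $N$, without the side conditions. It is $(3/8+O(1/N))\,\alpha\delta/N$.
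\end{abstract}

\section{Introduction}

When the grid calls an emergency, the operator of a colocation data center (colo) must cut its load, but the servers belong to its tenants. This paper asks how efficiently it can buy reductions from them with one-number bids and a single price.

\textbf{Demand response in colos.}
Chen, Ren, Ren and Wierman \cite{chen} introduced the supply function mechanism \colo for this problem. Their main efficiency result \cite[Theorem 11]{chen} bounds the welfare loss with price-anticipating tenants by $\alpha\delta/N$. It assumes that the social optimum uses some diesel and that all marginal costs are at least $\alpha/2N$. They also show that the equilibrium can use almost $\delta$ more diesel than the optimum, however large $N$ is \cite[Theorem 13]{chen}.

\textbf{Efficiency under a uniform price.}
Exactly efficient mechanisms for a divisible good are known, but they use richer bids \cite{hurwicz,rr} or different unit prices for different bidders \cite{mb,yh,jt09}. With scalar bids and a uniform price, the strongest result we know is due to Caragiannis, Fotakis and Skoulakis \cite{cfs}. They give a family of mechanisms whose price of anarchy tends to $1$, although each member has a positive worst-case loss.

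\textbf{Contributions of this paper.}
Our main result, Theorem~\ref{thm:main}, is that scalar bids and a uniform price need not cost any welfare. We design a mechanism, \exact, in which an equilibrium always exists and every equilibrium is socially optimal. In particular, it burns no excess diesel, and neither side condition of \cite{chen} is needed.

The key idea is to make the price depend on the \emph{product} of the offers. Tenants still have market power, but large and small tenants then have exactly the same markup. To cover optima in which some tenants are idle, we let an idle tenant quote a price. Proposition~\ref{prop:idle} shows that some such device is unavoidable. Corollary~\ref{cor:kelly} carries the result over to the setting of \cite{cfs}.

We also sharpen the guarantee for the unchanged mechanism \colo. Theorem~\ref{thm:colo} gives its exact worst-case loss for every $N$. This loss is at most half of the bound in \cite{chen}, and the ratio tends to $3/8$.

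All proofs are in the appendices.

\section{Problem Formulation}

We use the mandatory EDR model of \cite{chen}. Energy is measured in units of $\delta$ and money in units of $\alpha\delta$, so from now on $\alpha=\delta=1$. Tenant $n\in\{1,\dots,N\}$ sheds $s_n$ at cost $c_n(s_n)$, and diesel supplies $y$.

\begin{assumption}\label{asn}
Each $c_n$ is continuous, vanishes on $(-\infty,0]$, and is convex and strictly increasing on $[0,\infty)$.
\end{assumption}

We write $c_n^-$ and $c_n^+$ for the left and right derivatives. The benchmark is the social cost minimization problem
\[
\mathsf{SCM}:\qquad \min\ y+\sum_n c_n(s_n)\quad\text{s.t.}\quad y+\sum_n s_n=1,\quad \mathbf s\ge0,\ y\ge0 .
\]
An optimal solution is denoted by $(\mathbf s^*,y^*)$. The \emph{welfare loss} of an allocation is its social cost minus the optimal value.

\begin{definition}
A price $\lambda\le1$ \emph{supports} a feasible $(\mathbf s,y)$ if every $s_n$ maximizes $\lambda x-c_n(x)$ over $x\in[0,1]$, and $\lambda=1$ whenever $y>0$.
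\end{definition}

A feasible allocation is optimal if and only if some price supports it. This is Lagrange duality: after eliminating $y$, the constraint $\sum_n s_n\le1$ on $[0,1]^N$ satisfies Slater's condition, and $1-\lambda$ is its multiplier. Under Assumption~\ref{asn}, supporting prices are positive.

A uniform-price mechanism maps bids $\mathbf b$ to an allocation and a price $p$, without knowing the costs. The payoff of tenant $n$ is $ps_n-c_n(s_n)$. Unless stated otherwise, tenants are price-anticipating, and an \emph{equilibrium} is a pure Nash equilibrium of this game.

\section{Pricing Load Shedding Without Welfare Loss}

\subsection{An overview of \exact}

The mechanism has one parameter $\theta\in(0,1)$ and runs in three steps.
\begin{enumerate}
\item Each tenant bids a real number $b_n$.
\item The operator fills the target from the tenants' offers, then from their reserves, and finally from diesel.
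\item The operator computes $p$ from \eqref{eq:price} and pays $ps_n$ to tenant $n$.
\end{enumerate}

\emph{Step 1.} Let $x^+=\max\{x,0\}$ and $[x]=\min\{1,x^+\}$. A bid $b$ specifies an offer $q$, a first reserve $f$, a second reserve $g$ and a price quote $\pi$:
\[
q(b)=b^+,\qquad f(b)=[-2-b],\qquad g(b)=[-b],\qquad \pi(b)=[b+2]+[-3-b].
\]
We write $q_n=q(b_n)$, and so on. Three kinds of bids matter. With $\lambda\in[0,1]$, they are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|l|}\hline
Bid & $q$ & $f$ & $g$ & $\pi$ & Meaning\\\hline
$b\ge0$ & $b$ & 0 & 0 & 1 & offer the quantity $b$\\
$b=\lambda-2$ & 0 & 0 & 1 & $\lambda$ & quote $\lambda$, cover a shortfall last\\
$b=-3-\lambda$ & 0 & 1 & 1 & $\lambda$ & quote $\lambda$, cover a shortfall first\\\hline
\end{tabular}
\end{center}
The bids in between make the mechanism continuous.

\emph{Step 2.} The tiers $\mathbf q$, $\mathbf f$, $\mathbf g$ are called in this order, each pro rata. That is, if an amount $D$ is still unmet when tier $\mathbf a$ is reached, tenant $n$ contributes $a_n\min\{1,D/\sum_m a_m\}$, read as $0$ if $\mathbf a=0$. Its reduction $s_n$ is the sum of its three contributions. Diesel covers the rest.

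\emph{Step 3.} Let $R(z)=\int_0^z\min\{1,t^{-\theta}\}\,dt$. The price is
\begin{equation}\label{eq:price}
p=\min\Big\{\frac{R(z)}{z},\,\pi_1,\dots,\pi_N\Big\},\qquad
z=\frac{\prod_n q_n}{\max\{1,\sum_n q_n\}},
\end{equation}
where $R(z)/z$ is read as $1$ at $z=0$.

\subsection{Discussion}

\exact has the four advantages for which \cite{chen} prefers \colo to VCG. A bid is one number, cost functions are not disclosed, all tenants receive the same price, and the operator never pays more than for diesel alone, since $0\le p\le1$. Moreover, the outcome is continuous in the bids and treats tenants symmetrically. At every bid profile the target is met and $\mathbf s\ge0$, whereas \colo can assign negative reductions out of equilibrium. Bidding $0$ guarantees a zero payoff.

The role of the operator differs from that in \cite{chen}. It commits to the formula \eqref{eq:price}, so it cannot depress the price by burning more diesel. Given that price, Step 2 minimizes its cost. If it knew that $y^*>0$, it could simply post the diesel price. The difficulty is that it does not know this, and when $y^*=0$ the right price depends on private costs.

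\section{Efficiency Analysis of \exact}

\subsection{Market Equilibrium Characterization}

The bids of the others present tenant $n$ with a concave revenue curve. Let $P_n=\prod_{m\ne n}q_m$ and $\bar\pi_n=\min_{m\ne n}\pi_m$, both equal to $1$ if $N=1$. For $x\in[0,1]$ define
\[
F_n(x)=\begin{cases}R(P_nx)/P_n,& P_n>0,\\ \bar\pi_n x,&P_n=0.\end{cases}
\]

\begin{lem}\label{lem:menu}
Under Assumption~\ref{asn}, a bid profile is an equilibrium of \exact if and only if, for every $n$,
\[
ps_n=F_n(s_n)\qquad\text{and}\qquad s_n\text{ maximizes }F_n'(s_n)\,x-c_n(x)\text{ over }[0,1].
\]
\end{lem}

The purpose of the product is now visible. If all bids are positive, then $P_ns_n=z$ for every $n$. All tenants therefore have the same marginal revenue $R'(z)$.

\subsection{Eliminating Efficiency Loss}

We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{asn} holds, and let $N\ge1$ and $\theta\in(0,1)$. The equilibrium allocations of \exact are exactly the optimal solutions of $\mathsf{SCM}$. In particular, an equilibrium exists, and every equilibrium has zero welfare loss. Furthermore, in every equilibrium the allocation has a supporting price $\lambda$ with
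\[
\lambda\le p\le \lambda/(1-\theta).
\]
\end{theorem}

Thus $\theta$ has no effect on efficiency. It only limits how far the payment can exceed the competitive one.

One might hope to do without negative bids. The next result shows that idle tenants must have more than one bid available, even if price discrimination is allowed.

\begin{prop}\label{prop:idle}
Let $N\ge2$. Consider a mechanism with arbitrary bid sets and payments, in which each tenant has at most one bid under which its allocation can be zero. Then there are linear costs for which the mechanism has either no equilibrium or an inefficient one.
\end{prop}

This covers every mechanism that allocates in proportion to nonnegative bids.

\subsection{Selling a Divisible Resource}

The same design applies to the problem studied in \cite{kelly,jt04,cfs}. One unit is divided among $N$ buyers with valuations $v_n$, and a buyer's payoff is its value minus its payment.

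\begin{corollary}\label{cor:kelly}
For every $N$ there is a continuous, symmetric mechanism with scalar bids and one nonnegative unit price that has the following property. For all continuous concave $v_n:[0,1]\to\mathbb R$, its equilibrium allocations are exactly the maximizers of $\sum_n v_n(s_n)$ subject to $\mathbf s\ge0$ and $\sum_ns_n\le1$. A buyer who bids $0$ receives nothing and pays nothing.
\end{corollary}

\section{Efficiency Analysis of \colo}

We now return to the mechanism of \cite{chen}. Tenant $n$ bids $b_n\ge0$ and sheds $s_n=1-b_n/p$, where $p=B/(N-1+y)$ and $B=\sum_nb_n$. After seeing the bids, the operator chooses $y\in[0,1]$ to minimize $p(1-y)+y$. If $B=0$, the convention $0/0=0$ gives $p=0$ and $s_n=1$.

For $B>0$, the operator's cost equals $NB/(N-1+y)-B+y$. It therefore sets $N-1+y$ to the point of $[N-1,N]$ nearest to $\sqrt{NB}$. It follows that the total tenant reduction $d=1-y$ and the price satisfy
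\begin{equation}\label{eq:demand}
d=d(p):=\min\{1,N(1-p)^+\},\qquad B=p\,(N-d(p)).
\end{equation}
The second relation is an increasing bijection between $p>0$ and $B>0$. Diesel is used exactly when $p>p_0:=1-1/N$. The analysis in \cite{chen} uses the price formula for the range $p_0<p<1$. We keep all three ranges.

\subsection{Price-Taking Tenants}

In a price-taking equilibrium, each tenant chooses its bid treating $p>0$ as fixed. The bound in \cite[Theorem 5]{chen} for this case is $1/2N$.

\begin{prop}\label{prop:taking}
Under Assumption~\ref{asn}, every price-taking equilibrium of \colo has welfare loss at most $1/4N$, and this value is attained.
\end{prop}

\subsection{Price-Anticipating Tenants}

\subsubsection{Market Equilibrium Characterization}
Let $B_{-n}=B-b_n$ and $M(p,A,x)=pA/(A+x)$. For $0<p\le1$ define
\[
A^-(p)=\begin{cases}N-2,&p\le p_0,\\2Np-1,&p>p_0,\end{cases}\qquad
A^+(p)=\begin{cases}N-2,&p<p_0,\\2Np-1,&p\ge p_0.\end{cases}
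\]

\begin{lem}\label{lem:colo}
Suppose that Assumption~\ref{asn} holds and $N\ge2$.
\begin{enumerate}
\item[(a)] Every equilibrium of \colo has $p>0$ and $\mathbf s\ge0$. If $p\ge1$, its allocation is optimal.
\item[(b)] A profile with $0<p\le1$ and $\mathbf s\ge0$ is an equilibrium if and only if every tenant with $B_{-n}>0$ satisfies
\begin{equation}\label{eq:foc}
c_n^+(s_n)\ge M(p,A^-(p),s_n)\ \text{ if }s_n<1,\qquad
c_n^-(s_n)\le M(p,A^+(p),s_n)\ \text{ if }s_n>0 .
\end{equation}
\item[(c)] An equilibrium exists.
\end{enumerate}
\end{lem}

For $p>p_0$ these are the first-order conditions of \cite{chen}, and for $p<p_0$ they are those of \cite{jt11}. The lemma joins the two ranges.

\subsubsection{Bounding Efficiency Loss}
Let $\Lambda_N$ be the supremum of the welfare loss of \colo over all costs satisfying Assumption~\ref{asn} and all equilibria. For $N\ge2$ and $0\le x\le d\le1$, put $A=2N-1-2d$ and
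\[
G_N(x,d)=\frac{d(1-d)}N+\Big(1-\frac dN\Big)\left(\frac{x(1-x)}{A+x}-\frac{(d-x)^2}{(N-1)A+d-x}\right).
\]

\begin{theorem}\label{thm:colo}
We have $\Lambda_1=1/2$, $\Lambda_2=1/4$, and $\Lambda_N=\max_{0\le x\le d\le1}G_N(x,d)$ for $N\ge3$. For all $N\ge2$,
\begin{equation}\label{eq:sandwich}
\frac3{8N}+\frac1{8N(4N-3)}\ \le\ \Lambda_N\ \le\ \frac3{8N}+\frac1{8N(2N-3)} .
\end{equation}
The lower bound remains valid under the side conditions of \cite{chen}, namely $y^*>0$ and $c_n^+(0)\ge1/2N$ for all $n$.
\end{theorem}

\subsection{Discussion}

Table~\ref{tab} compares the guarantees in the original units. By Theorem~\ref{thm:colo}, no analysis of \colo can improve the constant $3/8$. Removing the loss requires a different mechanism.

\begin{table}[h]\centering
\begin{tabular}{|l|c|c|}\hline
Mechanism & Welfare loss & Side conditions\\\hline
\colo, bound in \cite{chen} & $\le\alpha\delta/N$ & two\\
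\colo, Theorem~\ref{thm:colo} & $\Lambda_N\alpha\delta\sim 3\alpha\delta/8N$ (tight) & none\\
\exact, Theorem~\ref{thm:main} & $0$ & none\\\hline
\end{tabular}
\caption{Worst-case guarantees with price-anticipating tenants.}\label{tab}
\end{table}

\section{Case Study}

Two examples with $N=3$ illustrate the results. Both can be checked by hand.

\textbf{One cheap tenant.} Let the costs be linear with slopes $20/27$, $5/6$ and $5/6$. By Lemma~\ref{lem:colo}, \colo has an equilibrium with $p=5/6$ in which tenant~1 and diesel each cover half of the target. The welfare loss is $7/54$, and the operator pays $11/12$. In every equilibrium of \exact, tenant~1 covers the whole target, and the operator pays between $20/27$ and $5/6$. For any $\lambda$ in that interval, $(-3-\lambda,\ \lambda-2,\ 0)$ is an equilibrium.

\textbf{All tenants active.} Let $c_n(s)=s^2/(4w_n)$ with $\mathbf w=(1/2,1/4,1/4)$. The optimum is $\mathbf s^*=\mathbf w$, supported by $\lambda=1/2$. With $\theta=1/3$, the bids $(8,4,4)$ form an equilibrium of \exact with $z=8$ and $p=11/16$. Every tenant has marginal revenue $R'(8)=1/2$, although tenant~1 is twice as large as the others.

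\section{Related Work}

Our results relate both to colocation demand response and to the design of mechanisms with small bid spaces.

The model and \colo are due to \cite{chen}, who build on the supply function mechanism of Johari and Tsitsiklis \cite{jt11} for inelastic demand. Xu, Li and Low \cite{xll} bound the efficiency loss of a capacity-constrained variant. Lin, Wang and You \cite{lwy} restore efficiency in linear supply function bidding through individual taxes and subsidies, provided that two firms are active at the optimum. Truthful approximation mechanisms for colocation EDR appear in \cite{zhang,fptas}. Our proof of Theorem~\ref{thm:colo} uses the reduction to linear functions from \cite{jt04}.

For selling a divisible resource, Kelly's mechanism \cite{kelly} has price of anarchy $4/3$ \cite{jt04}. This is optimal within a class of smooth single-price market-clearing mechanisms \cite{jt09}, to which ours does not belong. The uniform-price mechanisms of \cite{cfs} have price of anarchy exactly $(1+\sqrt a)^2/(1+2\sqrt a)$ for a parameter $a\in(0,1]$, and the limiting mechanism at $a=0$ has inefficient equilibria. Corollary~\ref{cor:kelly} attains the value $1$.

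\exact draws on three earlier ideas. Maheswaran and Ba\c{s}ar \cite{mb} and Yang and Hajek \cite{yh} obtain efficiency under proportional allocation by equalizing marginal payments, using nonuniform prices. That equal markups leave an allocation undistorted goes back to Lerner \cite{lerner}. Letting other bidders determine the price a bidder faces is a standard device in Nash implementation \cite{hurwicz,rr}. Reichelstein and Reiter \cite{rr} show that, under regularity conditions, implementing Walrasian allocations needs more dimensions than one number per agent provides. This does not conflict with Theorem~\ref{thm:main}, since our price may exceed marginal cost. To our knowledge, the product price rule and its combination with reserve bids are new.

\section{Conclusion}

One number per tenant and one price suffice for exactly efficient colocation demand response, whereas \colo loses about $3\alpha\delta/8N$ in the worst case. As in \cite{chen}, the results concern exact pure equilibria, and we have not studied how tenants reach them. In \exact, a tenant facing very large rival offers has little to gain from any bid, so the guarantee does not carry over to approximate equilibria. Finding a zero-loss mechanism that is also robust in this sense is a natural next question.

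\appendices

\section{Results for \exact}

We use the following properties, which are immediate from the definitions.
\begin{enumerate}
\item[(P1)] $R$ is concave and continuously differentiable, and $R(z)=z$ on $[0,1]$. Hence $R'(z)\le R(z)/z\le1$.
\item[(P2)] $f,g\in[0,1]$ and $\pi\le1$. If $b\ge0$, then $f=g=0$ and $\pi=1$. If $\pi<1$, then $g=1$.
\item[(P3)] For each $\lambda\in(0,1)$ there are a number $z_\lambda>1$ with $R'(z_\lambda)=\lambda$, a negative bid with $(\pi,f)=(\lambda,0)$, and a negative bid with $(\pi,f)=(\lambda,1)$.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:menu}}

Fix the bids of the others, and let $Q_n=\sum_{m\ne n}q_m$.

Suppose first that $b_n\ge0$. Then $s_n=b_n/\max\{1,b_n+Q_n\}$, which takes every value in $[0,1)$ as $b_n$ varies, and $z=P_ns_n$. If $P_n>0$, all quotes equal $1$, so $p=R(z)/z$. If $P_n=0$, then $z=0$ and $p=\bar\pi_n$. In both cases $ps_n=F_n(s_n)$.

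Suppose next that $b_n<0$. We claim that $ps_n\le F_n(s_n)$. Since $p\le\bar\pi_n\le1$, this is clear if $P_n=0$ or $s_n=0$. Otherwise the reserves of tenant $n$ were called, so $Q_n<1$ and $0<P_n\le1$. Then $F_n(x)=x$ on $[0,1]$ by (P1), and the claim follows. We record that
\begin{equation}\label{eq:linear}
b_n\le0,\quad P_n>0,\quad s_n>0\qquad\Longrightarrow\qquad F_n(x)=x\ \text{ on }[0,1].
\end{equation}

By continuity, the supremum of the tenant's payoff over all bids is therefore $\max_{[0,1]}(F_n-c_n)$. A bid attains it if and only if $ps_n=F_n(s_n)$ and $s_n$ maximizes $F_n-c_n$. Since $F_n$ is concave and differentiable and $c_n$ is convex, the latter holds if and only if $s_n$ maximizes $F_n'(s_n)x-c_n(x)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: Every equilibrium allocation is optimal.} Given an equilibrium, we exhibit a supporting price $\lambda$.

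If all bids are positive, put $\lambda=R'(z)$. Then $F_n'(s_n)=R'(P_ns_n)=\lambda$ for every $n$. By Lemma~\ref{lem:menu}, $s_n$ maximizes $\lambda x-c_n(x)$.

If some bid is nonpositive, then $z=0$, and we put $\lambda=p=\min_m\pi_m$. Consider any tenant $n$.
\begin{itemize}
\item Suppose $s_n=0$. The slope $F_n'(0)$ is $1$ or $\bar\pi_n$, so it is at least $\lambda$. Since $0$ maximizes $F_n'(0)x-c_n(x)$, it also maximizes $\lambda x-c_n(x)$.
\item Suppose $s_n>0$. Then $F_n$ is linear. This is the definition if $P_n=0$. If $P_n>0$, the nonpositive bid must be $b_n$, and \eqref{eq:linear} applies. The equality $ps_n=F_n(s_n)$ forces the slope of $F_n$ to be $\lambda$, so $s_n$ maximizes $\lambda x-c_n(x)$.
\end{itemize}

In both cases $\lambda\le1$. If $y>0$, all three tiers were exhausted, so $\sum_nq_n<1$ and every $g_n<1$. Then $z<1$, and all quotes equal $1$ by (P2). Hence $\lambda=1$ in both cases, and $\lambda$ supports the allocation.

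\emph{Step 2: Every optimum is an equilibrium allocation.} Let $\lambda$ support $(\mathbf s^*,y^*)$. If $N=1$ and $\lambda<1$, then $s_1^*=1$, and the price $1$ also supports it. It therefore suffices to verify Lemma~\ref{lem:menu} in three cases.

(i) \emph{$\lambda=1$.} Take $\mathbf b=\mathbf s^*$. All offers are accepted and $p=1$. Since $P_n\le1$ and $\bar\pi_n=1$, we have $F_n(x)=x$ for every $n$.

(ii) \emph{$\lambda<1$, $N\ge2$, and all $s_n^*>0$.} Here $\sum_ns_n^*=1$. Take $\mathbf b=t\mathbf s^*$, where $t>0$ solves $t^{N-1}\prod_ns_n^*=z_\lambda$. Then $t>1$, so the allocation is $\mathbf s^*$ and $z=z_\lambda$. Every bid is positive, so $ps_n^*=F_n(s_n^*)$ and $F_n'(s_n^*)=R'(z_\lambda)=\lambda$.

(iii) \emph{$\lambda<1$ and $s_i^*=0$ for some $i$.} Again $\sum_ns_n^*=1$. Pick $j$ with $s_j^*>0$. By (P3), let $i$ quote $\lambda$ with $f_i=0$, and let $j$ quote $\lambda$ with $f_j=1$. Every other tenant bids $s_n^*$. The offers leave $s_j^*$ unmet, and the first reserve of $j$ covers it. So the allocation is $\mathbf s^*$ and $p=\lambda$. Each tenant has $i$ or $j$ among its rivals, so $P_n=0$, $\bar\pi_n=\lambda$ and $F_n(x)=\lambda x$.

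In each case $ps_n^*=F_n(s_n^*)$ and $F_n'(s_n^*)=\lambda$ for all $n$. Since $\lambda$ is a supporting price, the profile is an equilibrium. An optimum exists by compactness, so an equilibrium exists.

\emph{Step 3: The price bound.} In Step 1, either $p=\lambda$, or $z>1$, $\lambda=z^{-\theta}$ and $p=R(z)/z$. In the latter case, $z^{1-\theta}\le R(z)\le z^{1-\theta}/(1-\theta)$ gives the bound. \qed

\subsection{Proof of Proposition~\ref{prop:idle}}

Suppose that, for all linear costs, equilibria exist and are efficient. Write $(u,w)$ for the profile in which tenant~1 has slope $u$ and all others have slope $w$. Let $\mathbf b$ be an equilibrium for $(2/3,3/4)$, and let $\mathbf b'$ be one for $(1/3,1/2)$.

Both allocate the whole target to tenant~1, so $\mathbf b_{-1}=\mathbf b'_{-1}$ by hypothesis. Against these bids, $b_1$ and $b_1'$ give tenant~1 the same quantity, and each is a best response for some cost. They therefore give it the same payment. Hence $b_1'$ is also a best response for the slope $2/3$. The other tenants best respond at $\mathbf b'$ for the slope $1/2$. So $\mathbf b'$ is an equilibrium for $(2/3,1/2)$, where it has welfare loss $1/6$. This is a contradiction. \qed

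\subsection{Proof of Corollary~\ref{cor:kelly}}

Keep $q$, $g$, the allocation rule and the formula \eqref{eq:price}, with $y$ now the unsold amount. For a bid $b$, let $t=(-1-b)^+$ and $u=t\sin t$. Redefine
\[
R(z)=z-\tfrac12\big((z-1)^+\big)^2,\qquad \pi(b)=1-(|u|-1)^+,\qquad f(b)=[u].
\]
These functions are continuous and satisfy (P1) and (P2). Property (P3) now holds for every real $\lambda<1$. Indeed, $R'(2-\lambda)=\lambda$, and $u$ takes all real values, including $\pm(2-\lambda)$.

Charge each buyer $1-p\ge0$ per unit, and put $c_n(x)=x-v_n(x)$. The payoff of buyer $n$ is then $ps_n-c_n(s_n)$, and the social cost is $1-\sum_nv_n(s_n)$. Lemma~\ref{lem:menu} and Steps 1 and 2 of the proof of Theorem~\ref{thm:main} use only (P1)--(P3) and the continuity and convexity of the costs on $[0,1]$. Monotonicity served only to ensure $\lambda>0$ when applying (P3), which is no longer needed. So these arguments apply unchanged. \qed

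\section{Results for \colo}

\subsection{Proof of Proposition~\ref{prop:taking}}

Each $s_n$ maximizes $px-c_n(x)$ over $x\le1$, so $c_n(s_n)-c_n(s_n^*)\le p(s_n-s_n^*)$. Summing shows that the loss is at most $(1-p)(y-y^*)$. This is nonpositive if $p\le p_0$, where $y=0$, and if $p\ge1$, where $y=1$. Otherwise, by \eqref{eq:demand}, it is at most $d(1-d)/N\le1/4N$. Equality holds when all costs are linear with slope $p=1-1/2N$ and each $s_n=1/2N$. \qed

\subsection{Proof of Lemma~\ref{lem:colo}}

If the bid of tenant $n$ leads to a price $t>0$, its reduction is
\[
r(t)=d(t)-(N-1)+B_{-n}/t .
\]
Suppose $B_{-n}=0$. Then $r\le0$, the payoff $tr(t)$ tends to $0$ as $t\to0$, and the zero bid pays $-c_n(1)<0$. So the supremum of the payoff is $0$. Suppose instead $B_{-n}>0$. Then $r$ is continuous and strictly decreasing, equals $1$ at the zero bid, and tends to $1-N<0$. So the tenant can select any $x\in[0,1]$, at a price $t(x)$ that is continuous and decreasing in $x$.

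(a) In both cases the equilibrium payoff is nonnegative. This excludes $B=0$, and it excludes $s_n<0$. If $p\ge1$, then $d=0$, so $\mathbf s=0$ and $B_{-n}>0$. Deviations to small $x>0$ are unprofitable only if $c_n^+(0)\ge p\ge1$. Hence the price $1$ supports the allocation.

(b) A tenant with $B_{-n}=0$ has $s_n=0$ and is best responding. Let $B_{-n}>0$. Negative reductions give a negative payoff, so only $x\in[0,1]$ matters. Since $b_m\le p\le1$ for all $m$, we have $r(1)\le0$, and so $t(x)\le1$. For $t\in(0,1)\setminus\{p_0\}$, write $A(t)=A^\pm(t)$. Then
\[
-t\,r'(t)=-t\,d'(t)+N-1-d(t)+r(t)=A(t)+r(t)>0 .
\]
The revenue $x\,t(x)$ therefore has derivative $t+x/r'(t)=M(t,A(t),x)$. The function $M$ is nondecreasing in its first two arguments and nonincreasing in the third, while $t$ and $A(t)$ are nonincreasing in $x$. So the revenue is concave on $[0,1]$. Its right and left derivatives at $s_n$ are $M(p,A^-(p),s_n)$ and $M(p,A^+(p),s_n)$. Thus \eqref{eq:foc} is necessary and sufficient for a best response.

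(c) Consider the connected curve
\[
\Gamma=\{(p,A):\ 0<p\le1,\ A^-(p)\le A\le A^+(p),\ A>0\}.
\]
On $\Gamma$, let $\sigma_n$ be the maximizer over $[0,1]$ of the strictly concave function $pA\ln(A+x)-c_n(x)$. It is unique, and so continuous in $(p,A)$.

At the lower end of $\Gamma$ we have $pA\to0$ and $d(p)=1$. If $\sigma_n\ge\eta>0$, then $0<c_n^-(\eta)\le pA/\eta$, so $\sigma_n\to0$ at this end. At the upper end, $p=1$ and $d(p)=0$. By the intermediate value theorem, $\sum_n\sigma_n=d(p)$ somewhere on $\Gamma$. By \eqref{eq:demand}, the bids $b_n=p(1-\sigma_n)$ produce this price and the reductions $\sigma_n$. The optimality conditions for $\sigma_n$ imply \eqref{eq:foc}, because $A^-(p)\le A\le A^+(p)$. \qed

\subsection{Proof of Theorem~\ref{thm:colo}}

Let $L$ denote the welfare loss of an equilibrium.

\emph{Step 1: One tenant.} By \eqref{eq:demand}, the tenant maximizes $s(1-s)-c_1(s)$ over $[0,1]$. At the maximizer, $c_1(x)\ge c_1(s)+(1-2s)(x-s)$ on $[0,1]$. Hence $L\le2s(s^*-s)\le2s(1-s)\le1/2$. The cost $c_1(s)=\varepsilon s$ gives $L=(1-\varepsilon^2)/2$. So $\Lambda_1=1/2$.

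From now on $N\ge2$. By Lemma~\ref{lem:colo}(a), we may assume $p<1$.

\emph{Step 2: If $p>p_0$, then $L\le\max G_N$.} Here $0<d<1$, $p=1-d/N$ and $A^\pm(p)=A=2N-1-2d$. Also $B_{-n}=p(N-1-d+s_n)>0$ for all $n$. Put $m_n=M(p,A,s_n)\le1$. By \eqref{eq:foc},
\[
c_n(s_n)-c_n(s_n^*)\le m_n(s_n-s_n^*).
\]
Relabel the tenants so that $x=s_1$ is the largest reduction. Then $m_1$ is the smallest $m_n$, so $\sum_nm_ns_n^*+y^*\ge m_1$. Using $m_n=p-ps_n/(A+s_n)$, we obtain
\begin{equation}\label{eq:lin}
L\le\sum_nm_ns_n+1-d-m_1
=(1-p)(1-d)+p\left(\frac{x(1-x)}{A+x}-\sum_{n\ge2}\frac{s_n^2}{A+s_n}\right).
\end{equation}
By Cauchy--Schwarz, the last sum is at least $(d-x)^2/((N-1)A+d-x)$. Hence $L\le G_N(x,d)$.

\emph{Step 3: If $p\le p_0$ and $N\ge3$, then $L\le3/8N$.} Here $y=0$ and all $B_{-n}>0$. Let $I=\{n:s_n^*>s_n\}$, and let $x=\max_{n\in I}s_n$, with $x=0$ if $I$ is empty. By \eqref{eq:foc},
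\[
c_n(s_n)-c_n(s_n^*)\le p(s_n-s_n^*)+\mathbf 1_{\{n\in I\}}\,\frac{ps_n}{N-2+s_n}(s_n^*-s_n).
\]
We have $\sum_n(s_n-s_n^*)=y^*$ and $\sum_{n\in I}(s_n^*-s_n)\le1-x$. Summing gives
\[
L\le(p-1)y^*+p\,\frac{x(1-x)}{N-2+x}\le\frac1N\cdot\frac{(N-1)\,x(1-x)}{N-2+x}.
\]
For $N\ge4$, the last fraction is at most $(N-1)/(4(N-2))\le3/8$. For $N=3$, its maximum over $[0,1]$ is $2(3-2\sqrt2)<3/8$.

\emph{Step 4: If $p\le p_0$ and $N=2$, then $L\le1/4$.} Here $y=0$, $p\le1/2$ and $A^+(p)\le1$. A tenant with $s_n>0$ has $B_{-n}=ps_n>0$, so \eqref{eq:foc} gives $c_n^-(s_n)\le1/(2(1+s_n))$. If $s_n^*\le s_n$ for both tenants, then $L\le y^*/2-y^*\le0$. Otherwise one tenant has a higher cost at the optimum. Then $L$ is at most the equilibrium cost of the other tenant $n$, which is at most $s_n/(2(1+s_n))\le1/4$.

\emph{Step 5: Estimates for $G_N$.} The ratio $(N-d)/(2N-1-2d)$ increases with $d$. Dropping the negative term in $G_N$ therefore gives
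\[
G_N(x,d)\le\frac1{4N}\Big(1+\frac{N-1}{2N-3}\Big)=\frac3{8N}+\frac1{8N(2N-3)},
\]
which equals $1/4$ for $N=2$. Direct substitution gives
\[
G_N(\tfrac12,\tfrac12)=\frac3{8N}+\frac1{8N(4N-3)}>\frac3{8N}.
\]
Together with Steps 2--4, these estimates show that $\Lambda_2\le1/4$ and that $\Lambda_N\le\max G_N$ for $N\ge3$. They also give the upper bound in \eqref{eq:sandwich}.

\emph{Step 6: Matching instances.} Fix $0<d<1$ and $0\le x\le d$. Put $p=1-d/N$, $A=2N-1-2d$, $s_1=x$, and $s_n=(d-x)/(N-1)$ for $n\ge2$. Give tenant $n$ the linear cost with slope $m_n=M(p,A,s_n)>0$. By Lemma~\ref{lem:colo}(b), the bids $b_n=p(1-s_n)$ form an equilibrium. The optimal social cost is at most $m_1$, so the identity in \eqref{eq:lin} gives $L\ge G_N(x,d)$. By continuity, $\Lambda_N\ge\max G_N$. This also gives the lower bound in \eqref{eq:sandwich}.

For $N=2$, take $c_1(s)=\varepsilon s$, $c_2(s)=s/4$ and $\mathbf b=(1/2,0)$. Then $p=1/2$ and $\mathbf s=(0,1)$. Since $B_{-1}=0$ and $c_2^-(1)=M(1/2,1,1)$, this is an equilibrium. Its loss is $1/4-\varepsilon$, so $\Lambda_2=1/4$.

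Finally, we meet the side conditions of \cite{chen}. Take $x=d=1/2$ and $0<\eta<1/2$, and change the costs to
\[
c_1(s)=m_1s+2(s-1+\eta)^+,\qquad c_n(s)=2s\quad(n\ge2).
\]
The conditions \eqref{eq:foc} still hold. Now $y^*=\eta>0$, and all marginal costs are at least $m_1\ge3/5>1/2N$. The loss is $(1-m_1)(1/2-\eta)$, which tends to $G_N(\frac12,\frac12)$ as $\eta\to0$. \qed

\end{document}
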